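\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\fL}{\mathfrak L_1}
\newcommand{\sM}{\mathsf M}
\newcommand{\sD}{\mathsf D}
\newcommand{\sB}{\mathsf B}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pt}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title{The critical order for modules of multilinear differential operators
on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cD^k_\lambda$ be the $\Vect(\R)$-module of $m$-linear differential
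operators of order $\le k$ from tensor densities of weights
$\lambda_1,\dots,\lambda_m$ to densities of weight $1-\lambda_0$.
Permuting the $m+1$ weights gives an isomorphic module. We determine
asymptotically the order from which the converse holds. For
$k\le 2m-4\sqrt m$, generic modules with the same sum of weights are all
isomorphic. For $k\ge 2m+4\sqrt m+18$, the module determines its weights up
to permutation, provided that none of them equals $1$. For arbitrary weights
the same conclusion holds when $k\ge\frac{14}5m+9\sqrt m+40$.
This extends to every $m$ the dichotomy between low and high orders found by
Gargoubi and Ovsienko for linear operators.
\end{abstract}

\section{Introduction}

A differential operator on the line can be transformed by a change of
coordinate only after one specifies the weights of its arguments and of its
values. We ask when the resulting module remembers these weights.

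\pt{1.1 $\Vect(\R)$-module structures}
For $\nu\in\C$, let $\cF_\nu$ be the space of smooth complex-valued functions
on $\R$ with the action
\[
L_X\phi=X\phi'+\nu X'\phi
\]
of the vector fields $X\frac d{dx}$. This is the module of $\nu$-densities.
(The sign of $\nu$ is opposite to that used in \cite{GO}.)

Fix $m\ge1$ and $\lambda=(\lambda_0,\dots,\lambda_m)\in\C^{m+1}$. We denote
by $\cD^k_\lambda$ the space of operators
\[
A:\cF_{\lambda_1}\otimes\dots\otimes\cF_{\lambda_m}\to\cF_{1-\lambda_0},
\qquad
A(\phi_1,\dots,\phi_m)=\sum_{|\alpha|\le k}a_\alpha(x)\,
\phi_1^{(\alpha_1)}\cdots\phi_m^{(\alpha_m)},
\]
with smooth coefficients and with the action $L_XA=L_X\circ A-A\circ L_X$.
The number
\[
\delta=1-\lambda_0-\lambda_1-\dots-\lambda_m
\]
is the \emph{shift} of the module.

An operator $A$ is determined by the form
$\int\phi_0\,A(\phi_1,\dots,\phi_m)$ on compactly supported densities of
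weights $\lambda_0,\dots,\lambda_m$. Integration by parts moves the
derivatives off any one argument without raising the order. Hence every
permutation of $\lambda_0,\dots,\lambda_m$ gives an isomorphic module. For
$m=1$ the only nontrivial permutation is passage to the adjoint operator.

\pt{1.2 The problem of isomorphism}
The classification of such modules was begun by Duval and Ovsienko \cite{DO}.
For linear operators in dimension at least two it was continued in
\cite{LMT}. Gargoubi and Ovsienko \cite{GO} solved the problem on the line
for $m=1$ and $\delta=0$. They showed that generic modules of order $3$ are
isomorphic, whereas from order $4$ on a module is isomorphic only to itself
and to its adjoint. Gargoubi \cite{G} treated $m=1$ with arbitrary shift.
Subquotients of modules of pseudodifferential operators were studied by
Lecomte and Ovsienko \cite{LO} and by Conley and Larsen \cite{CL}.

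For several arguments, the closest earlier work is that of Bouarroudj
\cite{B}. He classified the modules of orders $k=1,2$ for every $m$, and found
that modules with a given shift are isomorphic apart from a few singular ones.
We know of no published classification for $m\ge2$ and $k\ge3$.

We prove both halves of the Gargoubi--Ovsienko dichotomy for every $m$, and we
locate the transition between them at the order $2m+O(\sqrt m)$. If many
weights equal $1$, our upper bound is still linear in $m$, but it has a larger
constant.

\pt{1.3 Relations and free modules}
The calculations in \cite{GO,G,B} use $\mathfrak{sl}_2$-equivariant symbols.
We work instead with a tensor product of density modules, realized as a space
of polynomials. No resonant shifts then need separate treatment.

For generic weights this tensor product is free, up to degree about $2m$,
over the Lie algebra of vector fields with a double zero at the origin. This
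produces the isomorphisms in low order. Near degree $2m$ two explicit families
of relations appear. The second depends on the numbers $1/\lambda_i$, and an
isomorphism has to respect it. This gives the classification in high order.

The comparison of vector fields with multiplication by weighted power sums,
which is the starting point of Section 6, goes back to Feigin and Fuchs
\cite{FF}. The idea of recovering multiplication by symmetric polynomials from
the action of vector fields is used, in a different form, by Feigin,
Kanel-Belov and Khoroshkin \cite{FKK}. The proofs below do not depend on
results from these papers.

\section{Main results}

Isomorphisms are linear bijections commuting with $\Vect(\R)$. They are not
assumed to be continuous or local.

\pt{2.1 Classification in high order}

\begin{theorem}\label{high}
Let $\lambda,\tl\in\C^{m+1}$, and let $e$ be the number of indices $i$ with
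$\lambda_i=1$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $e=0$ and $k\ge 2m+4\sqrt m+18$;
\item[(ii)] $k\ge 2m+\min(4e,\,m-e)+9\sqrt m+40$.
\end{enumerate}
Then $\cD^k_\lambda\cong\cD^k_{\tl}$ if and only if $\tl$ is a permutation of
$\lambda$.
\end{theorem}

Since $\min(4e,m-e)\le 4m/5$, this classifies all the modules of order
$k\ge\frac{14}5m+9\sqrt m+40$, with no exceptional weights.

\pt{2.2 Isomorphisms in low order}
Define integers $h_d$ by
\[
\sum_{d\ge0}h_dq^d=(1-q)^{-m}\prod_{i\ge1}(1-q^i).
\]
Let $\Omega_k\subset\C^m$ be the set of $(\lambda_1,\dots,\lambda_m)$ such
that, for every $d\le k$, the space of invariant differential operators
$\cF_{\lambda_1}\otimes\dots\otimes\cF_{\lambda_m}\to
\cF_{\lambda_1+\dots+\lambda_m+d}$ has dimension $h_d$.

\begin{theorem}\label{low}
Let $k\le\max(m,\,2m-4\sqrt m)$. Then $\Omega_k$ is Zariski open and nonempty.
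For every $\delta\in\C$, all the modules $\cD^k_\lambda$ of shift $\delta$
with $(\lambda_1,\dots,\lambda_m)\in\Omega_k$ are isomorphic.
\end{theorem}

\pt{2.3 The critical order}
Let $\kappa(m)$ be the least integer such that, for all $k\ge\kappa(m)$ and
all $\lambda$ with no weight equal to $1$, the module $\cD^k_\lambda$
determines $\lambda$ up to permutation.

\begin{theorem}\label{crit}
For every $m\ge1$,
\[
2m-4\sqrt m<\kappa(m)<2m+4\sqrt m+19 .
\]
In particular, the coefficient $2$ of $m$ in Theorems \ref{high}(i) and
\ref{low} is optimal in both.
\end{theorem}

Theorem \ref{high} is proved in Sections 3--5, and Theorems \ref{low} and
\ref{crit} in Section 6.

\section{Action of $\Vect(\R)$ and tensor products}

Put $P=\C[z_0,\dots,z_m]$ and $\partial_i=\partial/\partial z_i$. A polynomial
vector field $X\in\C[t]$ acts on $P$ by
\begin{equation}\label{act}
L_X=\sum_i\bigl(X(z_i)\partial_i+\lambda_iX'(z_i)\bigr).
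\end{equation}
The same formula, summed over $i\ge1$, defines an action on
$Q=\C[z_1,\dots,z_m]$. Both spaces are graded by total degree. Objects
attached to a second set of weights $\tl$ carry a tilde.

\pt{3.1 Explicit formula}
Regard $A\in\cD^k_\lambda$ as a function $a$ on $\R$ with values in
$(Q/Q_{>k})^*$, by putting $a(x)(u)=\sum a_\alpha(x)\,\partial^\alpha u(0)$.
Then $A(\phi_1,\dots,\phi_m)(x)$ is the value of $a(x)$ on the Taylor series
of $\phi_1\otimes\dots\otimes\phi_m$ at $(x,\dots,x)$. Expanding $X$ at $x$
gives
\begin{equation}\label{expl}
L_Xa=Xa'+X'\,a\circ(\delta-\theta)
-\sum_{s\ge2}\frac{X^{(s)}}{s!}\;a\circ L_{t^s},
\end{equation}
where $\theta$ multiplies a homogeneous polynomial by its degree.

\pt{3.2 The transpose of an isomorphism}

\begin{proposition}\label{transp}
If $\cD^k_\lambda\cong\cD^k_{\tl}$, there is a degree-preserving linear
bijection $T:P_{\le k}\to P_{\le k}$ with $T1=1$ such that
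\[
T(L_Xf)=\tilde L_X(Tf)\qquad\text{whenever }\ \deg X+\deg f\le k .
\]
\end{proposition}

\begin{proof}
Let $S$ be an isomorphism, and put $E=(Q/Q_{>k})^*$. The kernel of the action
of $d/dx$ is the space $E$ of operators with constant coefficients. Its
generalized kernel is $\C[x]\otimes E$. Thus $S$ preserves both spaces. The
eigenvalues of $x\,d/dx$ on $E$ are $\delta,\delta-1,\dots,\delta-k$, so
$\delta=\tilde\delta$.

On $\C[x]\otimes E$ the map $S$ commutes with $d/dx$. It therefore has the
form $\sum_jS_j\,(d/dx)^j$ with $S_j\in\operatorname{End}E$. Equivariance
under $x\,d/dx$ shows that $S_j$ lowers the order by $j$, so the sum is
finite. Replace $S$ by this differential operator, and do the same for
$S^{-1}$. An identity between differential operators holds as soon as it holds
on polynomials. Hence the new $S$ is invertible and commutes with polynomial
vector fields on all smooth sections.

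For $A$ with compactly supported coefficients and $u\in P$, put
\[
\langle A,u\rangle=\int\sum_\alpha a_\alpha(x)\,
(\partial_1^{\alpha_1}\cdots\partial_m^{\alpha_m}u)(x,\dots,x)\,dx .
\]
This extends the form of Section 1.1 and is invariant. Its kernel in $P$ is
$I^{k+1}$, where $I=(z_1-z_0,\dots,z_m-z_0)$, and the derivatives occurring in
it identify $P/I^{k+1}$ with $\C[x]\otimes E^*$. The formal adjoint of
$S^{-1}$ is thus an isomorphism between the actions $L$ and $\tilde L$ on
$P/I^{k+1}$. It preserves degrees, since $L_t=\tilde L_t=\theta+1-\delta$.
The homogeneous ideal $I^{k+1}$ is zero in degrees $\le k$. Restricting to
these degrees and rescaling gives $T$.
\end{proof}

\section{Relations in a tensor product}

For $G\in P[t]$, the degree is the total degree in $t$ and $z$, a prime denotes
$\partial_t$, and $G(z_i)$ means $G|_{t=z_i}$. Define
\begin{equation}\label{rho}
\rho_i(G)=(\partial_iG+\lambda_iG')(z_i),\qquad \rho=\sum_i\rho_i .
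\end{equation}
Then $\rho(Xf)=L_Xf$ for $X\in\C[t]$ and $f\in P$. We shall use repeatedly the
identity
\begin{equation}\label{van}
\rho_i\bigl((t-z_i)G\bigr)=(\lambda_i-1)\,G(z_i).
\end{equation}

\pt{4.1 Separating the variables}
A Vandermonde argument separates the terms $\rho_i$ if one can use a number of
vector fields proportional to $m$. The next lemma shows that, for polynomials
of degree $O(m)$, only $O(\sqrt m)$ vector fields are needed.

\begin{lemma}\label{sep}
Let $N\ge6$, and let $u_{i,s}\in P$, $0\le s\le2$, be polynomials of degree
$\le d$, not all zero. If
\[
\sum_{i,s}u_{i,s}\,X^{(s)}(z_i)=0
\qquad\text{for all }X\in\C[t]\text{ with }\deg X<N,
\]
then $6d\ge(N-6)^2$.
\end{lemma}

\begin{proof}
We use induction on the number of variables, and write $w=z_m$ for the last
one. If all $u_{m,s}$ vanish, we take the coefficients of a suitable power of
$w$ and apply the induction hypothesis.

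Otherwise, let $s$ be maximal with $u_{m,s}\ne0$. Let $y$ be the largest degree
in $w$ of the $u_{i,s'}$ with $i<m$. The identity remains true when $X$ has
coefficients in $\C[w]$. Taking $X=(t-w)^st^{N-1-s}$, we express
$s!\,u_{m,s}w^{N-1-s}$ as a polynomial of degree at most $y+s$ in $w$. So the
terms with $i<m$ do not all vanish, and $d\ge y\ge N-5$. This settles the case
$N<9$.

For $N\ge9$, take $X=(t-w)^3X_1$ with $\deg X_1<N-3$. The terms with $i=m$
vanish. The coefficient of $w^{y+3}$ is a nontrivial identity of the same kind
in fewer variables, with $N-3$ and $d-y$ in place of $N$ and $d$. Therefore
\[
6d\ge (N-9)^2+6(N-5)>(N-6)^2 . \qedhere
\]
\end{proof}

Call a pair $(G_0,G_1)$ of elements of $P[t]$ a \emph{relation} for $\lambda$
if $\rho_i(G_0X+G_1X')=0$ for every $i$ and every $X\in\C[t]$. We have
\begin{equation}\label{three}
\rho_i(G_0X+G_1X')=\rho_i(G_0)X(z_i)
+\bigl(\lambda_iG_0(z_i)+\rho_i(G_1)\bigr)X'(z_i)+\lambda_iG_1(z_i)X''(z_i),
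\end{equation}
so the condition is that these three coefficients vanish for every $i$.

Let $T$ be as in Proposition \ref{transp}, and apply it to polynomials in $t$
coefficient by coefficient. Fix integers $K,N$ with
\begin{equation}\label{KN}
K\ge2m+3,\qquad N>6+\sqrt{6K},\qquad K+N\le k .
\end{equation}

\begin{lemma}\label{transfer}
If $(G_0,G_1)$ is a relation for $\lambda$ with $\deg G_0,\deg G_1\le K$, then
$(TG_0,TG_1)$ is a relation for $\tl$.
\end{lemma}

\begin{proof}
We have $T\rho(G)=\tilde\rho(TG)$ whenever $\deg G\le k$. Hence
$\tilde\rho(X\,TG_0+X'\,TG_1)=0$ for $\deg X<N$. Apply Lemma \ref{sep} to the
coefficients in \eqref{three}, which have degree at most $K$.
\end{proof}

\pt{4.2 Relations of order zero}
Divide the indices $0,\dots,m$ into the sets
\[
I_0=\{i:\lambda_i=0\},\qquad I_1=\{i:\lambda_i=1\},\qquad
I_*=\{i:\lambda_i\ne0,1\}.
\]
Put $e=|I_1|$ and $r=|I_*|$. Let $\bar P\subset P$ consist of the polynomials
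that do not involve the $z_i$ with $i\in I_0$. Set
\[
\omega=\prod_{i\in I_1}(t-z_i),\qquad
\chi=\prod_{i\notin I_0}(t-z_i),\qquad
\chi_j=\frac{\chi}{t-z_j},\qquad
\psi=\frac{\chi^2}{\omega}.
\]
Thus $\psi$ is monic in $t$, of degree $e+2r$.

\begin{lemma}\label{zero}
The pair $(G,0)$ is a relation if and only if $\psi$ divides $G$ and
$(\partial_iG)(z_i)=0$ for all $i\in I_0$.
\end{lemma}

\begin{proof}
By \eqref{three} the conditions are $\lambda_iG(z_i)=0$ and $\rho_i(G)=0$. By
\eqref{van} they say that $t-z_i$ divides $G$ for $i\in I_1$, and that
$(t-z_i)^2$ divides $G$ for $i\in I_*$. For $i\in I_0$ they give the stated
condition.
\end{proof}

\pt{4.3 Relations of order one}
The following relations are the ones that detect the weights.

\begin{lemma}\label{one}
For every $f\in\bar P$, the pair
\begin{equation}\label{G}
\begin{aligned}
G_0^f&=\chi\chi''f+\sum_{j\notin I_0}
\Bigl((\lambda_j^{-1}-1)\,\chi_j^2\,f+\lambda_j^{-1}\chi\chi_j\,\partial_jf\Bigr),\\
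G_1^f&=\chi\chi'f
\end{aligned}
\end{equation}
is a relation.
\end{lemma}

\begin{proof}
For $i\in I_0$ nothing depends on $z_i$, and the condition holds. Let
$i\notin I_0$, and put $\xi=t-z_i$ and $Z=\chi_i^2X$. Note that $Z$ does not
involve $z_i$. Modulo $\xi^2$ we have $\chi\chi'\equiv\xi\chi_i^2$ and
$\chi\chi''\equiv2\xi\chi_i\chi_i'$, and the summands with $j\ne i$ vanish.
Thus
\[
G_0^fX+G_1^fX'\equiv
\xi Z'f+(\lambda_i^{-1}-1)Zf+\lambda_i^{-1}\xi Z\,\partial_if \pmod{\xi^2}.
\]
The map $\rho_i$ kills multiples of $\xi^2$. By \eqref{rho} and \eqref{van},
it sends the right-hand side to the value at $t=z_i$ of
\[
(\lambda_i-1)Z'f+(\lambda_i^{-1}-1)(Z\partial_if+\lambda_iZ'f)
+(1-\lambda_i^{-1})Z\partial_if ,
\]
which is zero.
\end{proof}

\section{Recovering the weights}

In Sections 5.1--5.4 we assume that $\cD^k_\lambda\cong\cD^k_{\tl}$, and that
$T,K,N$ are as in Proposition \ref{transp} and \eqref{KN}.

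\pt{5.1 The weights $0$ and $1$}
Let $f\in\bar P$ with $\deg f\le K-\deg\psi$. By Lemmas \ref{transfer} and
\ref{zero}, $T(\psi f)$ is divisible by $\tilde\psi$. Taking $f=1$ gives
$\deg\tilde\psi\le\deg\psi$, and the same argument for $T^{-1}$ gives
equality. Comparing leading coefficients in $t$, we obtain
$T(\psi f)=\tilde\psi\,Tf$. The second condition in Lemma \ref{zero} now shows
that $\partial_iTf=0$ for $i\in\tilde I_0$.

Apply this to linear forms $f$, for both $T$ and $T^{-1}$. We get
$e+r=\tilde e+\tilde r$. Since also $e+2r=\tilde e+2\tilde r$, the sets
$I_0,I_1,I_*$ have the same sizes for $\lambda$ and $\tl$. If $r=0$, then $\tl$
is a permutation of $\lambda$, so assume $r\ge1$. After permuting $\tl$, we may
suppose that the three sets coincide. Put
\[
c=K-2(e+r)\ \ge\ K-2m-2 .
\]
We have proved that
\begin{equation}\label{psi}
Tf\in\bar P\quad\text{and}\quad T(\psi f)=\psi\,Tf
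\qquad(f\in\bar P,\ \deg f\le c+e).
\end{equation}

\begin{lemma}\label{omega}
For $f\in\bar P$ with $\deg f\le c$,
\[
T(\omega f)=\omega\,Tf,\qquad TG_1^f=G_1^{Tf},\qquad
TG_0^f\equiv\tilde G_0^{Tf}\pmod\psi .
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{transfer} and \ref{one}, $(TG_0^f,TG_1^f)$ is a relation for
$\tl$. By \eqref{three}, $TG_1^f$ vanishes at $t=z_i$ for $i\in I_1$. On the
other hand $2G_1^f=(\psi\omega f)'$, so \eqref{psi} gives
\[
2\,TG_1^f=\bigl(\psi\,T(\omega f)\bigr)'.
\]
Since $\psi$ has a simple zero at each such $z_i$, the polynomial $T(\omega f)$
vanishes there. It is therefore divisible by $\omega$, and leading
coefficients show that it equals $\omega\,Tf$. The second formula follows.

Now $(TG_0^f,TG_1^f)$ and $(\tilde G_0^{Tf},G_1^{Tf})$ are relations for $\tl$
with the same second component. Lemma \ref{zero}, applied to their difference,
gives the third formula.
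\end{proof}

\pt{5.2 Operators respected by $T$}
For $G\in P[t]$, let $\Res G$ be the sum of the finite residues of $G/\psi$ as
a function of $t$. Equivalently, $\Res G$ is the coefficient of $t^{e+2r-1}$
in the remainder of $G$ on division by $\psi$. If $G\in\bar P[t]$ has degree
$\le K$, then the quotient has degree $\le c+e$. So \eqref{psi} gives
\begin{equation}\label{res}
T(\Res G)=\Res(TG).
\end{equation}

Let $\cB\subset\bar P$ be the algebra of polynomials that are symmetric in the
variables indexed by $I_1$, and separately in those indexed by $I_*$. For
$g=\sum_at^ag_a\in\bar P[t]$, define
\[
\sM(g)=\sum_a\Res(t^aG_1^{g_a}),\qquad
\sD_\lambda(g)=\sum_a\Res(t^aG_0^{g_a}).
\]
From \eqref{G} we have $G_1^f/\psi=\omega f\chi'/\chi$ and
\[
\frac{G_0^f}{\psi}=\omega\biggl(\frac{\chi''}{\chi}f+\sum_{j\notin I_0}
\Bigl(\frac{(\lambda_j^{-1}-1)f}{(t-z_j)^2}
+\frac{\lambda_j^{-1}\partial_jf}{t-z_j}\Bigr)\biggr).
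\]
There are no poles at the points $z_j$ with $j\in I_1$. Taking residues gives
\begin{equation}\label{MD}
\sM(g)=\sum_{j\in I_*}(\omega g)(z_j),\qquad
\sD_\lambda(g)=\sum_{j\in I_*}\lambda_j^{-1}\,
\partial_j\bigl[(\omega g)(z_j)\bigr]+\sum_au_ag_a .
\end{equation}
Here $u_a=\Res(t^a\chi\chi'')-\sum_{j\in I_*}(t^a\omega)'(z_j)$ belongs to
$\cB$, has degree at most $a+e-1$, and is the same for $\lambda$ and $\tl$.
We also put
\[
\sM_\lambda(g)=\sum_{j\in I_*}\lambda_j^{-1}(\omega g)(z_j).
\]

\begin{lemma}\label{ops}
For $g\in\bar P[t]$ with $\deg g\le c$,
\[
T\sM(g)=\sM(Tg),\qquad T\sD_\lambda(g)=\sD_{\tl}(Tg).
\]
If $\deg g\le c-1$, then also $T\sM_\lambda(g)=\sM_{\tl}(Tg)$.
\end{lemma}

\begin{proof}
The first two formulas follow from \eqref{res} and Lemma \ref{omega}. Let
$\sigma=\sum_{I_1}z_i+2\sum_{I_*}z_j$. Up to sign it is a coefficient of
$\psi$, so $T(\sigma f)=\sigma Tf$ in the range of \eqref{psi}. By \eqref{MD},
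\[
2\sM_\lambda(g)=\sD_\lambda(\sigma g)-\sigma\sD_\lambda(g),
\]
and the last formula follows.
\end{proof}

\pt{5.3 The weights as eigenvalues}

\begin{proposition}\label{eig}
If $c\ge4e+3$, then $\tl$ is a permutation of $\lambda$.
\end{proposition}

\begin{proof}
The coefficients of $\omega$ and $\psi$ generate $\cB$, because
$\psi/\omega=\prod_{I_*}(t-z_j)^2$. By \eqref{psi} and Lemma \ref{omega},
\[
T(bf)=b\,Tf\qquad(b\in\cB,\ f\in\bar P,\ \deg b+\deg f\le c).
\]
Let $V\in\cB[t]$ be divisible by $\omega^2$ and involve only $t$ and the
variables indexed by $I_1$. Consider the vector field
\[
\sB_V=\sum_{j\in I_*}\lambda_j^{-1}V(z_j)\,\partial_j .
\]
By \eqref{MD},
\[
\sB_Vf=\sD_\lambda(fV/\omega)-\sM_\lambda(fV'/\omega)-b_Vf,
\]
where $b_V\in\cB$ has degree less than $\deg V$ and is the same for $\lambda$
and $\tl$. Lemma \ref{ops} gives
\begin{equation}\label{B}
T\sB_Vf=\tilde\sB_V\,Tf\qquad(f\in\bar P,\ \deg V+\deg f\le c).
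\end{equation}

Take $V_1=\omega^2$, $V_2=t^2\omega^2$ and $V_3=V_1V_2'$. Since $V_2$ has
positive degree in $t$, the polynomials $V_2(z_j)$, $j\in I_*$, are linearly
independent. The same holds for $V_3$. Write $Tz_l=\sum_ja_{jl}z_j$, with
$j,l\notin I_0$.

If $l\in I_1$, then $\sB_{V_2}z_l=0$, and \eqref{B} gives $a_{jl}=0$ for
$j\in I_*$. Hence the block $(a_{jl})_{j,l\in I_*}$ is invertible.

If $l\in I_*$, then
\[
\sB_{V_1}\sB_{V_2}z_l=\lambda_l^{-2}V_3(z_l)=\lambda_l^{-1}\sB_{V_3}z_l .
\]
As $c\ge4e+3$, formula \eqref{B} applies to all three operators here. We obtain
\[
\sum_{j\in I_*}a_{jl}\,\tl_j^{-1}
\bigl(\tl_j^{-1}-\lambda_l^{-1}\bigr)V_3(z_j)=0 .
\]
Thus $a_{jl}(\tl_j-\lambda_l)=0$ for $j,l\in I_*$. The diagonal matrices with
entries $(\lambda_j)_{j\in I_*}$ and $(\tl_j)_{j\in I_*}$ are therefore
conjugate.
\end{proof}

\pt{5.4 The weights as roots}
A different argument is more economical when $e$ is large.

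\begin{proposition}\label{roots}
If $c\ge r+N$, then $\tl$ is a permutation of $\lambda$.
\end{proposition}

\begin{proof}
Let $\nu$ be one of the $\lambda_j$ with $j\in I_*$, and put
\[
g=\prod_{j\in I_*,\ \lambda_j\ne\nu}(t-z_j).
\]
Then $\deg g\le r-1$, and $\sM(Xg)=\nu\,\sM_\lambda(Xg)$ for every
$X\in\C[t]$. By Lemma \ref{ops},
\[
\sum_{j\in I_*}\bigl(1-\nu/\tl_j\bigr)\,\omega(z_j)\,(Tg)(z_j)\,X(z_j)=0
\qquad(\deg X<N).
\]
The coefficients have degree at most $e+r\le K$. By Lemma \ref{sep},
$(Tg)(z_j)=0$ for every $j\in I_*$ with $\tl_j\ne\nu$. But $Tg$ is monic in
$t$, of the same degree as $g$. So $\nu$ occurs in $\tl$ at least as often as
in $\lambda$. Summing over $\nu$ shows that all these multiplicities are equal.
\end{proof}

\pt{5.5 Proof of Theorem \ref{high}}
Permutations give isomorphisms by Section 1.1. For the converse it remains to
choose $K$ and $N$.

In case (i), take $K=2m+5$ and $N=7+\lfloor\sqrt{6K}\rfloor$. Since
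$\sqrt{12m+30}<4\sqrt m+6$, we have $K+N\le2m+4\sqrt m+18$. Thus \eqref{KN}
holds, $c\ge3$, and Proposition \ref{eig} applies.

In case (ii), take
\[
N=9+\bigl\lceil\sqrt{18m+64}\,\bigr\rceil,\qquad
K=2m+2+\min(4e+3,\ m+1-e+N).
\]
Then $(N-6)^2=(N-9)^2+6N-45>6(3m+3+N)\ge6K$. Also $N\le18+\sqrt{18m}$, so
\[
K+N\le2m+\min(4e,m-e)+2N+3\le k .
\]
Again \eqref{KN} holds. Since $r\le m+1-e$, we have $c\ge\min(4e+3,\,r+N)$, and
one of Propositions \ref{eig} and \ref{roots} applies. \qed

\section{Free modules and isomorphisms in low order}

Let $\fL$ be the Lie algebra of vector fields $X\in t^2\C[t]$, graded by
$\deg t^{s+1}=s$. Its enveloping algebra $U$ has Hilbert series
$\prod_{i\ge1}(1-q^i)^{-1}$. In this section we use only the module $Q$ and the
weights $\lambda_1,\dots,\lambda_m$. The map $\rho:Q[t]\to Q$ is defined by
\eqref{rho}, with $i\ge1$. Thus $\fL Q=\rho(t^2Q[t])$.

\pt{6.1 Reduction to a dimension estimate}
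Put $H=Q/\fL Q$. By \eqref{expl}, $H_d^*$ is the space of invariant operators
that occurs in the definition of $\Omega_k$.

\begin{lemma}\label{free}
Suppose that $\dim H_d\le h_d$ for all $d\le k$. Then equality holds for these
$d$, and the isomorphism class of $\cD^k_\lambda$ is the same for all such
weights with a given shift.
\end{lemma}

\begin{proof}
A graded lifting of $H$ to $Q$ gives a surjection $U\otimes H\to Q$. For
$d\le k$,
\[
\dim(U\otimes H)_d\le\sum_i h_i\dim U_{d-i}=\dim Q_d .
\]
So the surjection is bijective in these degrees, and $\dim H_d=h_d$. It follows
that $Q/Q_{>k}$ is the truncation of a free graded $U$-module with $h_d$
generators in degree $d$. This module does not depend on the weights. By
\eqref{expl}, an isomorphism of graded $\fL$-modules between two such
truncations induces an isomorphism of the modules $\cD^k_\lambda$ whenever
their shifts agree.
\end{proof}

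Thus $\Omega_k$ is defined by the inequalities $\dim H_d\le h_d$, $d\le k$,
which are Zariski open conditions. To prove Theorem \ref{low} it suffices to
find one point satisfying them.

\pt{6.2 An auxiliary algebra}
For $j\ge0$, put
\[
\eta_j(t)=t\prod_{i=1}^j(t-z_i),\qquad
\pi_j=\eta_j(1)=\prod_{i=1}^j(1-z_i).
\]
Define graded algebras by
\[
R_0=\C,\qquad R_j=R_{j-1}[z_j]\big/\bigl(\eta_{j-1}(z_j)\bigr).
\]
The polynomial $\eta_{j-1}$ is monic of degree $j$. Hence the monomials
$z^\alpha$ with $\alpha_i<i$ form a basis of $R_j$, and
$R_{j-1}[z_j]\to R_j$ is bijective in degrees less than $j$.

As before, $\theta$ is the degree operator, which is a derivation. We say that
an element has \emph{valuation} $\ge v$ if its homogeneous components of degree
less than $v$ vanish.

\begin{lemma}\label{ode}
Let $g(\theta)=\sum_{s\le Y}g_s\theta^s$, where the $g_s\in R_j$ have degree
$\le b$ and are not all zero. Suppose that $\sum_sg_s\,\theta^s(\pi_j)$ has
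valuation $\ge v$, where $v\le j$. Then, for every integer $\ell\ge1$,
\[
v\le b+\ell Y+b/\ell .
\]
\end{lemma}

\begin{proof}
We use induction on $j$. We may assume that $v>b$, so $j\ge1$. Put $u=z_j$.
Since $b<v\le j$, we may regard the $g_s$ as elements of $R_{j-1}[u]$. The
polynomial
\[
F=g(\theta)\pi_j=\bigl(g(\theta)-u\,g(\theta+1)\bigr)\pi_{j-1}\in R_{j-1}[u]
\]
then has valuation $\ge v$.

Let $y$ be the degree of $g$ in $u$, and let $\hat g(\theta)$ be its coefficient
of $u^y$. The coefficients of $\hat g$ have degree $\le b-y$. The polynomial
$F$ has degree $\le y+1$ in $u$, and its coefficient of $u^{y+1}$ is
$-\hat g(\theta+1)\pi_{j-1}$. Put also $\bar g=g|_{u=1}$. There are three
cases.

a) Suppose that $y\ge\ell$. The element $\hat g(\theta+1)\pi_{j-1}$ has
valuation $\ge v-y-1$. By induction,
\[
v-y-1\le b-y+\ell Y+(b-y)/\ell ,
\]
which implies the claim.

b) Suppose that $y<\ell$ and that $\bar g$ depends on $\theta$. Then
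\[
F|_{u=1}=\bigl(\bar g(\theta)-\bar g(\theta+1)\bigr)\pi_{j-1}
\]
has valuation $\ge v-y-1\ge v-\ell$. The operator on the right is nonzero, of
order at most $Y-1$. By induction, $v-\ell\le b+\ell(Y-1)+b/\ell$.

c) Suppose that $\bar g$ does not depend on $\theta$. If $y=0$, then $g$ is a
nonzero element of $R_{j-1}$ of degree $\le b$, and $F=g\pi_j$ cannot have
valuation greater than $b$. So $y\ge1$. Now $F|_{u=1}=0$, and we can write
$F=(1-u)F_1$. The polynomial $F_1=F\cdot(1+u+u^2+\cdots)$ has valuation
$\ge v$, and its coefficient of $u^y$ is $\hat g(\theta+1)\pi_{j-1}$. This
element therefore has valuation $\ge v-y$, where $v-y\le j-1$. By induction,
$v-y\le b-y+\ell Y+b/\ell$.
\end{proof}

\pt{6.3 A degeneration of the weights}
Write $m=j+p$, and denote the last $p$ variables by $w_1,\dots,w_p$. We take
\[
(\lambda_1,\dots,\lambda_m)=(\tau^j,\tau^{j-1},\dots,\tau,\,1,\dots,1)
\]
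with $\tau$ large. Let $J\subset Q$ be the ideal generated by the
$\eta_{i-1}(z_i)$, $1\le i\le j$. Then $Q/J=R_j[w_1,\dots,w_p]$. Let
$C\subset Q$ be the complement of $J$ spanned by the monomials whose exponent of
$z_i$ is less than $i$ for each $i\le j$.

For $f\in Q[t]$, put $G=\int_0^t\eta_j(s)f(s)\,ds\in t^2Q[t]$. Since
$G'(z_i)=0$ for $i\le j$, the element
\begin{equation}\label{Phi}
\Phi(f):=\rho(G)=\sum_{i\le j}(\partial_iG)(z_i)
+\sum_{l\le p}\frac{\partial}{\partial w_l}\bigl[G(w_l)\bigr]
\end{equation}
of $\fL Q$ is independent of $\tau$. The map $\Phi$ raises degrees by $j+1$.

Next, let $g\in Q$ and $i\le j$. We have $\eta_{i-1}(z_l)=0$ for $l<i$, and
$\lambda_l/\lambda_i\to0$ for $i<l\le j$. Therefore
\[
\lambda_i^{-1}\,\rho\Bigl(g\int_0^t\eta_{i-1}(s)\,ds\Bigr)
\longrightarrow\eta_{i-1}(z_i)\,g\qquad(\tau\to\infty).
\]
The left-hand side belongs to $\fL Q$. The rank of a linear map cannot increase
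in a limit. Hence, for all sufficiently large $\tau$,
\begin{equation}\label{rank}
\dim(\fL Q)_d\ge\dim\bigl(J+\Phi(C[t])\bigr)_d\qquad(d\le k).
\end{equation}

\begin{lemma}\label{inj}
Let $p\ge1$, and let $f\in C[t]$ be nonzero and homogeneous of degree $b$. If
$\Phi(f)\in J$, then $j\le b+2b/p$.
\end{lemma}

\begin{proof}
Let $D\le b$ be the total degree of $f$ in $w_1,\dots,w_p$. Choose a monomial
$w^\alpha$ of degree $D$ that occurs in $f$, and an index $l$ with
$Y:=\alpha_l\le D/p$. Write $w=w_l$ and $\beta=b-D+Y$, so that $\beta\le b$.
The coefficient of $\prod_{l'\ne l}w_{l'}^{\alpha_{l'}}$ in $f$ has the form
$\sum_{y=0}^Yw^yf_y(t)$. We regard $f_y$ as an element of $R_j[t]$. It is
homogeneous of degree $\beta-y$, and $f_Y\ne0$.

Every term of \eqref{Phi}, except the one containing $G(w_l)$, has degree
$\le D$ in $w$. Since $\Phi(f)\in J$, the image of $G(w_l)$ in $Q/J$ has degree
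$\le D+1$ in $w$. The same is then true of
\[
F(w)=\sum_{y=0}^Yw^y\int_0^w\eta_j(s)f_y(s)\,ds\in R_j[w].
\]
This polynomial is homogeneous of degree $\Delta=\beta+j+2$. So $F(1)\in R_j$
has valuation at least
\[
v=\min(j,\ \beta+j-D+1).
\]

Write $[\,\cdot\,]_i$ for the component of degree $i$ in $R_j$. Integration
gives
\[
[F(1)]_i=\sum_y\frac{[\pi_jf_y(1)]_i}{\Delta-y-i},
\]
where a term is omitted if its numerator vanishes. In the remaining terms the
denominators are at least $2$. Multiply this component by
$\prod_{y=0}^Y(\Delta-y-i)$. We find that
\[
\sum_{y=0}^Y\varphi_y(\theta)\bigl(f_y(1)\,\pi_j\bigr),
\qquad\text{where}\quad
\varphi_y(\theta)=\prod_{\substack{0\le y'\le Y\\ y'\ne y}}(\Delta-y'-\theta),
\]
has valuation $\ge v$.

The polynomials $\varphi_y$ are linearly independent, and $f_Y(1)\ne0$. Thus the
last sum is $\sum_{s\le Y}\theta^s(f_s^*\pi_j)$, where the $f_s^*\in R_j$ have
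degree $\le\beta$ and are not all zero. By the Leibniz rule it equals
$g(\theta)\pi_j$, where $g$ has order $\le Y$ and coefficients of degree
$\le\beta$. The leading coefficient of $g$ is the last nonzero $f_s^*$, so
$g\ne0$ and Lemma \ref{ode} applies.

If $v=j$, take $\ell=p$. This gives
\[
j\le\beta+pY+\beta/p\le b+Y+b/p\le b+2b/p .
\]
If $v=\beta+j-D+1$, take $\ell=1$. This gives
\[
j\le\beta+Y+D-1<b+2Y\le b+2b/p . \qedhere
\]
\end{proof}

\pt{6.4 Proof of Theorem \ref{low}}
We choose $j$ and $p$ so that $k\le2j$ and the map $\Phi:C[t]\to Q/J$ is
injective in all target degrees $d\le k$.

If $k\le m$, take $j=m$ and $p=0$. There is nothing to check, since $\Phi$
raises degrees by $m+1$.

Otherwise $k\le2m-4\sqrt m$. Take $p=\lfloor\sqrt m\rfloor$ and $j=m-p$. Then
\[
k\le2m-4\sqrt m\le2j-\frac{2j}{p+2}.
\]
For $d\le k$, the number $b=d-j-1$ satisfies $b<jp/(p+2)$. Injectivity follows
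from Lemma \ref{inj}.

The Hilbert series of both $C$ and $Q/J$ is
$\gamma(q)=(1-q)^{-m}\prod_{i\le j}(1-q^i)$. By \eqref{rank}, for $d\le k$ the
dimension of $H_d$ is at most the coefficient of $q^d$ in
\[
\gamma(q)\Bigl(1-\frac{q^{j+1}}{1-q}\Bigr).
\]
The second factor is congruent to $\prod_{i>j}(1-q^i)$ modulo $q^{2j+3}$. So
this coefficient is $h_d$. We have found a point with $\dim H_d\le h_d$ for all
$d\le k$, and Section 6.1 completes the proof. \qed

\pt{6.5 Proof of Theorem \ref{crit}}
The upper bound follows from Theorem \ref{high}(i). For the lower bound, let
$k=\lfloor\max(m,2m-4\sqrt m)\rfloor$ and fix a shift. Since $\Omega_k$ is open
and dense, it contains infinitely many points for which none of
$\lambda_0,\dots,\lambda_m$ equals $1$. The corresponding modules are isomorphic
by Theorem \ref{low}, while each orbit of the permutation group is finite.
Hence $\kappa(m)>k$. \qed

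\section{Discussion and final remarks}

\pt{7.1 The intertwining operators}
The isomorphisms of Theorem \ref{low} are obtained by matching free generators
of two truncated modules $Q/Q_{>k}$. They act pointwise on the coefficients of
an operator, and they exist for every shift. They also commute with
orientation-preserving diffeomorphisms, because the groups of jets of such
diffeomorphisms at a point are connected. Conversely, a continuous isomorphism
of modules over these diffeomorphisms can be differentiated. The three theorems
therefore hold in that setting as well.

\pt{7.2 Small numbers of arguments}
We have not optimized the error terms, and the exact value of $\kappa(m)$ is not
determined here. For $m=1$ the ranges in \cite{GO,G} are better than ours. The
content of Theorems \ref{high}--\ref{crit} is the classification for $m\ge2$ and
the sharp rate of growth of the critical order.

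\pt{7.3 The weight one}
A weight equals $1$ when an argument of the operator is a $1$-form, or when its
values are functions. By \eqref{van}, such a weight requires only a simple zero
in Lemma \ref{zero}. This is why Lemma \ref{omega} determines $TG_0^f$ only
modulo $\psi$, and it is the source of the term $\min(4e,m-e)$ in Theorem
\ref{high}. That term is absorbed in the error $O(\sqrt m)$ whenever $e$ or
$m-e$ is $O(\sqrt m)$. We do not know whether it is needed in general. If all
weights are allowed, our results place the critical order between
$2m-O(\sqrt m)$ and $\frac{14}5m+O(\sqrt m)$.

\end{document}
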